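# Matching one-shot bounds for quantum error correction of classical and quantum information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a one-shot capacity theorem for protecting $C$ bits and $Q$ qubits with $E$ ebits, in which the direct and converse parts have the same error up to an arbitrarily small additive term. Both parts are expressed by one hypothesis test against two alternatives. The same test determines the average error of every Haar random hybrid encoder with many logical qubits. For every channel we also obtain a Gallager-type bound and a trivariate Gaussian achievable region. For a memory with correlated quantum and classical noise, we determine the exact second-order region, over all codes, along an edge of the capacity region.

## I. Introduction

A noisy memory may have to hold bits and qubits together, and its encoder may have only a limited supply of entanglement. The basic question of quantum error correction (QEC) for such *hybrid* information is which combinations of these resources are possible at a given error.

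For infinitely many uses of a memoryless channel, the answer was given by Devetak and Shor [3] and by Hsieh and Wilde [4]. One-shot bounds without entanglement appear in [5]. Nakata, Wakakuwa and Yamasaki [1], with proofs in [2], gave a one-shot theorem for all three resources. Its two parts do not match in the error. The direct part turns a smoothing parameter $\epsilon$ into an error of order $\sqrt\epsilon$. The converse turns an error $\delta$ into smoothing parameters of order $\delta^{1/8}$ and $\delta^{1/32}$. The theorem therefore fixes neither the region at a given error nor its second-order behaviour.

Much sharper results are known for a single kind of information. For classical messages there are testing bounds [6], Gallager-type bounds [7] and entanglement-assisted second-order rates [8]. For quantum messages there are bounds with matching error [9], second-order rates [10, 11] and error exponents [12]. Most recently, Cheng [13] and Can and Wilde [14] obtained testing bounds for entanglement generation, and [13] also contains a Gallager-type bound. Our direct bounds at $C=E=0$ are of this kind, and we claim no novelty in that case.

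In this paper, we bring the full three-resource problem to this level of precision. The two kinds of decoding error are controlled jointly, which closes the gap in [1, 2]. We also prove a converse for each prescribed random encoder. Two applications follow: the exact error of QEC by scrambling dynamics, and an exact two-dimensional second-order region. To our knowledge, no such region was previously known for hybrid information.

Section II fixes the setting, Sec. III states the capacity theorem, and Sec. IV gives the applications. Section V concludes. The proofs are in the Appendices.

## II. Preliminaries

### A. Notations

All systems are finite-dimensional, and $\log$ has base 2. Superscripts indicate systems and marginals. We write $\Phi_K$ for a maximally entangled state of Schmidt rank $K$, $\pi$ for a completely mixed state, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. A *test* is an operator $0\le T\le I$. For $A,B\ge0$, let
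$$\mathrm{Tr}[A\wedge B]=\min_{T}\ \mathrm{Tr}A(I-T)+\mathrm{Tr}BT .$$
The minimum is attained by the projector $\{A>B\}$ onto the positive part of $A-B$. It is at most $\|\sqrt A\sqrt B\|_1$ by the Powers–Størmer inequality.

### B. Setting of hybrid channel coding

Let $\mathcal N^{A\to B}$ be a channel, and let $M=2^C$, $K=2^Q$ and $L=2^E$ be integers. A code consists of encoding channels $\tilde{\mathcal E}_m^{M_qF_A\to A}$ for $m=1,\dots,M$ and a decoding instrument $\{\mathcal D_m^{F_BB\to M_q}\}$. Before decoding, the state is
$$\omega_m^{R_qF_BB}=\mathcal N\circ\tilde{\mathcal E}_m(\Phi_K^{R_qM_q}\otimes\Phi_L^{F_AF_B}).$$
We use the infidelity and the trace-distance error of [1]:
$$\varepsilon=1-\frac1M\sum_m\mathrm{Tr}[\Phi_K\mathcal D_m(\omega_m)],\qquad
\delta=\frac1{2M}\sum_m\Big\|\sum_{m'}|m'\rangle\langle m'|\otimes\mathcal D_{m'}(\omega_m)-|m\rangle\langle m|\otimes\Phi_K\Big\|_1 .$$
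Their minima over all codes are $\varepsilon^*(C,Q,E)$ and $\delta^*(C,Q,E)$. The Fuchs–van de Graaf inequalities give $\varepsilon\le\delta\le\sqrt\varepsilon$. A few extra bits remove the square root (Appendix A).

**Lemma 1.** *For every integer $J\ge1$,*
$$\varepsilon^*(C,Q,E)\le\delta^*(C,Q,E)\le\varepsilon^*(C+\log J,Q,E)+\frac1{2\sqrt J}.$$

## III. One-Shot Capacity Theorem for Hybrid Information

An *ensemble* is a finite family $\{p_x,\varphi_x^{RA}\}$ of probabilities and states. The dimension $d_x$ of $R$ may depend on $x$. Put $\rho_x^{RB}=\mathcal N(\varphi_x)$ and $\rho^B=\sum_xp_x\rho_x^B$, and denote the output ensemble by $\rho$.

The ensemble is *flat* if $\varphi_x^R=\pi$ for all $x$. Then $\varphi_x$ is the Choi state of a channel $\mathcal E_x$ into $A$. The states used in [1] are flat ensembles with uniform $p$ and constant $d_x$.

A flat ensemble with $KL\le\min_xd_x$ defines a *random code*. Independently for each message $m$:

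1. Draw a label $x_m$ from $p$.
2. Apply a Haar random isometry from $M_qF_A$ into the input of $\mathcal E_{x_m}$.
3. Apply $\mathcal E_{x_m}$.

This is the scheme of [1], except that labels are drawn independently instead of by a permutation. Let $\bar\varepsilon(\rho)$ be its average infidelity under optimal decoding.

For a family of tests $T=(T_x^{RB})$, define
$$\alpha(T)=1-\sum_xp_x\mathrm{Tr}[T_x\rho_x],\quad
\beta_1(T)=\sum_xp_x\mathrm{Tr}[T_x(I\otimes\rho_x^B)],\quad
\beta_2(T)=\sum_xp_x\mathrm{Tr}[T_x(I\otimes\rho^B)].$$
Let $\mathcal H^\epsilon(\rho)$ be the set of pairs $(h_1,h_2)$ for which a single $T$ satisfies $\alpha(T)\le\epsilon$, $\beta_1(T)\le2^{-h_1}$ and $\beta_2(T)\le2^{-h_2}$. This set replaces the two smooth max-entropies of [1].

**Theorem 1 (Direct part).** *For every flat ensemble with $Q+E\le\log\min_xd_x$ and every $T$,*
$$\bar\varepsilon(\rho)\le\alpha(T)+\frac KL\beta_1(T)+\frac{(M-1)K}{L}\beta_2(T).\tag{1}$$
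*In particular, if $(h_1,h_2)\in\mathcal H^\epsilon(\rho)$ and*
$$Q-E\le h_1+\log\eta_1,\qquad C+Q-E\le h_2+\log\eta_2,$$
*then $\varepsilon^*\le\bar\varepsilon(\rho)\le\epsilon+\eta_1+\eta_2$. The $\beta_1$ term can be omitted if $K=1$ and $L=d_x$ for all $x$.*

**Theorem 2 (Converse part).**

*(i) If any code has infidelity at most $\epsilon$, there is a flat ensemble with $\log d_x=Q+E$ for all $x$ such that*
$$(Q-E,\ C+Q-E)\in\mathcal H^\epsilon(\rho).$$

*(ii) For every flat ensemble with $Q+E\le\log\min_xd_x$ and every $\eta>0$,*
$$\big(Q-E+\log4\eta,\ \ C+Q-E+\log4\eta\big)\in\mathcal H^{\bar\varepsilon(\rho)+\eta+4^{-Q}}(\rho).$$
*The test in (ii) obeys the same bounds on $\beta_1$ and $\beta_2$ when $\rho_x^B$ and $\rho^B$ are replaced by arbitrary states $\tau_x$ and $\tau$.*

Theorems 1 and 2(i) characterize the optimal region at every error in $(0,1)$, up to $\log(1/\eta)$ in the rates and $2\eta$ in the error. No term depends on a dimension. Lemma 1 transfers the characterization to $\delta^*$ with a further slack of the same order.

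In part (i), as in [1], the ensemble is built from the code. Part (ii) holds for a *prescribed* ensemble. It does not use independence between messages, so it also covers the permutation scheme of [1]. Hence no analysis of either random scheme can improve on (1) by more than the stated slack.

For small errors, a bound without tests is more convenient. It also dispenses with flatness. For $s,t\in(0,1]$, put
$$\Gamma_x=\mathrm{Tr}_R\big[\rho_x^{1/(1+s)}\big],\qquad\bar\Gamma=\sum_xp_x\Gamma_x,\qquad c_0=1.102,$$
and define
$$\mathcal B_s=c_0\Big(\frac KL\Big)^s\sum_xp_x\mathrm{Tr}\big[\Gamma_x(\Gamma_x+(M-1)\bar\Gamma)^s\big],\qquad
\mathcal F_t=2(KL)^t\sum_xp_x\mathrm{Tr}(\varphi_x^R)^{1+t}.$$

**Theorem 3 (Gallager-type bound).** *For every ensemble, $\varepsilon^*\le(\sqrt{\mathcal B_s}+\sqrt{\mathcal F_t})^2$. For a flat ensemble with $KL\le\min_xd_x$, we have $\bar\varepsilon(\rho)\le\mathcal B_s$. Moreover,*
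$$\mathcal B_s\le c_0\,2^{s(Q-E)}\sum_xp_x\mathrm{Tr}\,\Gamma_x^{1+s}+c_0\,2^{s(C+Q-E)}\,\mathrm{Tr}\,\bar\Gamma^{1+s}.\tag{2}$$

To compare with [1], note that every state $\sigma^{SB}$ satisfies
$$\mathrm{Tr}(\mathrm{Tr}_S\sqrt\sigma)^2=\max_\tau\big(\mathrm{Tr}[\sqrt\sigma(I\otimes\sqrt\tau)]\big)^2\le2^{H_{\max}(S|B)_\sigma}.\tag{3}$$
Under the conditions of [1] with zero smoothing, (2) at $s=1$ therefore gives $\delta\le1.05\sqrt{\delta_1+\delta_2}$. The bound in [1] is $\delta\le\sqrt{\sqrt{\delta_1}+\sqrt{\delta_2}}$.

The proofs, in Appendices B and C, regard hybrid decoding as the discrimination of superdense-coded states. The link between superdense coding and quantum communication is well known [15], and [13, 14] also work through state discrimination. Tilted measurements have been used for simultaneous decoding in [16].

## IV. Applications

### A. Setting: memoryless noise

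Fix any ensemble for $\mathcal N$ and consider $\mathcal N^{\otimes n}$. With logarithms taken on supports, define
$$\iota_0=-\log\varphi_x^R,\qquad\iota_1=\log\rho_x-\log\rho_x^B,\qquad\iota_2=\log\rho_x-\log\rho^B.$$
Write $\langle O\rangle=\sum_xp_x\mathrm{Tr}[\rho_xO]$. The means $I_i=\langle\iota_i\rangle$ are
$$I_0=H(R|X),\qquad I_1=-H(R|BX),\qquad I_2=I(X;B)-H(R|BX).$$
They bound the rates of $Q+E$, $Q-E$ and $C+Q-E$ in the form of the Hsieh–Wilde region used in [2].

The three averaged traces in $\mathcal F_t$ and (2) are multiplicative. Their negative logarithms vanish at parameter zero, with slopes $I_0$, $I_1$ and $I_2$. Theorem 3 thus gives a positive single-letter error exponent whenever all three rate inequalities are strict.

Near the boundary, the relevant object is the matrix $\Sigma_{ij}=\langle\iota_i\iota_j\rangle-I_iI_j$. It is real and symmetric even though the $\iota_i$ need not commute (Appendix D). Let $(\xi_0,\xi_1,\xi_2)$ be a centred Gaussian vector with covariance $\Sigma$.

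**Theorem 4.** *Suppose that $(Q-E-nI_1)/\sqrt n\to r_1$ and $(C+Q-E-nI_2)/\sqrt n\to r_2$, where the value $-\infty$ is allowed.*

*(a) If also $(Q+E-nI_0)/\sqrt n\to r_0$, then*
$$\limsup_n\delta^*\le1-\Pr[\xi_0>r_0,\ \xi_1>r_1,\ \xi_2>r_2].$$

*(b) Let the ensemble be flat with $d_x=d$. Assume $Q+E\le n\log d$, $Q\to\infty$ and $\Sigma_{11},\Sigma_{22}>0$. Then*
$$\lim_n\bar\varepsilon(\rho^{\otimes n})=1-\Pr[\xi_1>r_1,\ \xi_2>r_2].$$

### B. Application 1: QEC by scrambling dynamics

The applications in [1] store $cn$ bits and $qn$ qubits in $n$ qubits, using $(1-q)n$ ebits. The encoder is a message-dependent random unitary, and the noise is a product $\bigotimes_i\mathcal N_i$. This corresponds to a flat ensemble with one label. If $\rho_i$ is the Choi state of $\mathcal N_i$, Theorem 3 gives
$$\bar\varepsilon\le c_0\,2^{s(c+2q-1)n}\prod_i\mathrm{Tr}\Big(\mathrm{Tr}_R\,\rho_i^{1/(1+s)}\Big)^{1+s}.\tag{4}$$
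Here $KL$ equals the dimension, and the proofs need only an exact unitary 2-design.

By (3) and $\delta\le\sqrt\varepsilon$, the choice $s=1$ already gives at least twice the decay exponent of the corresponding formula in [1]. Small $s$ moves the threshold of that formula from $H_{\max}(R|B)$ to $H(R|B)$. For dephasing with phase-flip probability $0.05$, the threshold for $c+2q$ rises from $2-2\log(\sqrt{0.95}+\sqrt{0.05})\approx1.48$ to $2-h(0.05)\approx1.71$, where $h$ is the binary entropy.

For identical single-qubit noise with $\Sigma_{22}>0$, and $q>0$, Theorem 4(b) describes the transition exactly. Here $\xi_1=\xi_2$, so the average error tends to $\Pr[\xi_2\le r_2]$ when $C+2Q=n(1-H(R|B))+r_2\sqrt n+o(\sqrt n)$.

### C. Application 2: an exactly solvable hybrid memory

Consider a cell made of one qubit and one classical bit. With probability $P(a,b)$, where $a,b\in\{0,1\}$, the qubit suffers $Z^a$ and the bit is shifted by $b$. Let $(\xi_1,\xi_2)$ be centred Gaussian with the covariance of $(\log P(a|b),\log P(a,b))$. Assume that both variances are positive.

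**Theorem 5.** *For $n$ independent cells, let $Q$ and $E$ be integers with $Q+E\ge n$. Suppose that, for real $r_1,r_2$,*
$$Q-E=n(1-H(a|b))+r_1\sqrt n+o(\sqrt n),\qquad C+2Q=n(3-H(a,b))+r_2\sqrt n+o(\sqrt n).$$
*Then the optimal errors over all codes satisfy*
$$\lim_n\varepsilon^*=\lim_n\delta^*=1-\Pr[\xi_1>r_1,\ \xi_2>r_2].$$

The theorem covers the edge of the capacity region along which $(Q+E)/n$ runs from $1$ to $2-H(b)$. Both the entanglement limit and the total information limit are active there. The answer has the form of the Slepian–Wolf second-order region [17], and it shows that the joint Gaussian in Theorem 4 can be the true optimum. The proof is in Appendix E.

## V. Conclusion and Discussions

We have shown that one test against two alternatives governs hybrid QEC with limited entanglement, both for optimal codes and for each random encoder. This yields error exponents and second-order inner bounds for all channels.

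Some questions remain. As in [1], the optimal one-shot region involves an optimization over ensembles. We have not shown that the exponent of Theorem 3 is optimal. Our second-order converse over all codes is limited to Theorem 5, and it does not reach the curved parts of the trade-off.

## References

1. Y. Nakata, E. Wakakuwa, H. Yamasaki, arXiv:2011.00668.
2. E. Wakakuwa, Y. Nakata, arXiv:2004.12593.
3. I. Devetak, P. W. Shor, Commun. Math. Phys. **256**, 287 (2005).
4. M.-H. Hsieh, M. M. Wilde, arXiv:0811.4227.
5. F. Salek, A. Anshu, M.-H. Hsieh, R. Jain, J. R. Fonollosa, arXiv:1809.07104.
6. H.-C. Cheng, PRX Quantum **4**, 040330 (2023).
7. H.-C. Cheng, P.-C. Liu, arXiv:2507.06232.
8. N. Datta, M. Tomamichel, M. M. Wilde, Quantum Inf. Process. **15**, 2569 (2016).
9. C. Morgan, A. Winter, IEEE Trans. Inf. Theory **60**, 317 (2014).
10. S. Beigi, N. Datta, F. Leditzky, J. Math. Phys. **57**, 082203 (2016).
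11. M. Tomamichel, M. Berta, J. M. Renes, Nat. Commun. **7**, 11419 (2016).
12. M. Berta, H.-C. Cheng, Y. Yao, arXiv:2602.17430.
13. H.-C. Cheng, arXiv:2610.40358.
14. M. Can, M. M. Wilde, arXiv:2610.31501.
15. I. Devetak, A. W. Harrow, A. Winter, Phys. Rev. Lett. **93**, 230504 (2004).
16. M. M. Wilde, arXiv:2610.15955.
17. V. Y. F. Tan, O. Kosut, IEEE Trans. Inf. Theory **60**, 881 (2014).
18. M. Horodecki, J. Oppenheim, A. Winter, Commun. Math. Phys. **269**, 107 (2007).
19. M. Nussbaum, A. Szkoła, Ann. Statist. **37**, 1040 (2009).
20. K. Li, Ann. Statist. **42**, 171 (2014).
21. M. Hayashi, J. Phys. A **35**, 10759 (2002).

## Appendix A: Proof of Lemma 1

The first inequality is $\varepsilon\le\delta$. For the second, take an optimal code with messages $(m,j)$, where $j=1,\dots,J$, and fix Weyl operators $U_1,\dots,U_J$ on $M_q$. To send $m$, choose $j$ uniformly, apply $U_j^\dagger$, and encode $(m,j)$. The receiver decodes $(m',j')$, applies $U_{j'}$ and outputs $m'$.

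Let $\zeta_{mj}=\mathcal D_{mj}(\omega_{mj})$. The part of the new output in which both indices are correct is
$$\theta_m=\frac1J\sum_j(\bar U_j\otimes U_j)\zeta_{mj}(\bar U_j\otimes U_j)^\dagger .$$
Put $F_m=\mathrm{Tr}[\Phi_K\theta_m]$ and $v_m=(I-\Phi_K)\theta_m|\Phi_K\rangle$. Splitting $\theta_m$ into blocks with respect to $\Phi_K$ gives
$$\|\theta_m-\Phi_K\|_1\le(1-F_m)+(\mathrm{Tr}\,\theta_m-F_m)+2\|v_m\|.$$
The rest of the output has trace $1-\mathrm{Tr}\,\theta_m$. Message $m$ therefore has trace-distance error at most $1-F_m+\|v_m\|$, and the mean of $1-F_m$ is the original infidelity.

Now choose the $U_j$ independently and uniformly. Since $\mathbb E[\bar U_j\otimes U_j]=\Phi_K$, the vector $Jv_m$ is a sum of $J$ independent centred vectors. Each has norm $\|(I-\Phi_K)\zeta_{mj}|\Phi_K\rangle\|\le1/2$. Thus $\mathbb E\|v_m\|\le1/(2\sqrt J)$, and some choice of the $U_j$ proves the claim. ∎

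## Appendix B: Proofs of the Direct Bounds

Throughout the Appendices, $k=KL$ and $\mathbb C^k=R_qF_B$.

### 1. Decoding as state discrimination

Put $\Lambda_m=(\mathrm{id}\otimes\mathcal D_m^\dagger)(\Phi_K)$. By the Choi isomorphism, decoders correspond exactly to families satisfying
$$\Lambda_m\ge0,\qquad\sum_m\mathrm{Tr}_{R_q}\Lambda_m=I/K .\tag{B1}$$
The infidelity is $M^{-1}\sum_m\mathrm{Tr}[\omega_m(I-\Lambda_m)]$.

The $K^2$ Weyl operators $W_w$ on $R_q$ satisfy $\sum_wW_w\Lambda W_w^\dagger=K\,I\otimes\mathrm{Tr}_{R_q}\Lambda$. Hence (B1) implies
$$\Lambda_m\le I,\qquad\sum_m\mathrm{Tr}_{R_qF_B}\Lambda_m=\frac KL^{\,-1}\!I^B=\frac LK\,I^B.\tag{B2}$$

Any measurement $\{P_{m,w}\}$ gives a decoder $\Lambda_m=K^{-2}\sum_wW_w^\dagger P_{m,w}W_w$. Its infidelity equals the average error of that measurement in identifying $(m,w)$ from $W_w\omega_mW_w^\dagger$.

### 2. Averaging over the code

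Consider any ensemble with $d_x\ge k$. Draw labels $x_m$ and Haar isometries $V_m:\mathbb C^k\to R$, and set
$$\omega_m=\frac{d_{x_m}}k\,V_m^\dagger\rho_{x_m}V_m .\tag{B3}$$
Let $e$ be the minimum of $M^{-1}\sum_m\mathrm{Tr}[\omega_m(I-\Lambda_m)]$ over decoders. For a flat ensemble, (B3) is the state produced by the random code with isometries $\bar V_m$, so $\mathbb Ee=\bar\varepsilon(\rho)$.

Let $N$ be a common multiple of the $d_x$. For $y\in\mathbb Z_N$, let $Y_{x,y}:\mathbb C^k\to R$ be the isometry $|i\rangle\mapsto|i+y\bmod d_x\rangle$. Each basis vector of $R$ is hit $Nk/d_x$ times, so
$$Y_x=\sqrt{\frac{d_x}{Nk}}\sum_y|y\rangle\otimes Y_{x,y}^\dagger$$
is an isometry from $R$ into $\mathbb C^N\otimes\mathbb C^k$. If all $d_x=k$, we may simply take $N=1$.

With independent Haar unitaries $U_m$, put $G_m=Y_{x_m}U_m^\dagger$ and $\theta_m=G_m\rho_{x_m}G_m^\dagger$. The $y$-th diagonal block of $\theta_m$ is $\omega_m/N$ for $V_m=U_mY_{x_m,y}$. For each fixed $y$, these isometries are independent and Haar distributed.

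For $g=(z,w)$, let $W_g=Z_N^z\otimes W_w$, where $Z_N$ is the clock operator on $\mathbb C^N$. Let $P_{\rm err}$ be the error of any measurement for identifying $(m,g)$ from the equiprobable states $W_g\theta_mW_g^\dagger$. Then
$$\mathbb Ee\le\mathbb EP_{\rm err}.\tag{B4}$$
Indeed, no longer asking for $z$ can only reduce the error. Averaging over $z$ makes the states block diagonal in $y$, and each block is the problem of Subsection 1.

**Lemma 2.** *Let $\kappa_x^{RB}\ge0$ be arbitrary, and put*
$$O_m=\sum_{(m',g)\ne(m,0)}W_gG_{m'}\kappa_{x_{m'}}G_{m'}^\dagger W_g^\dagger .$$
*Then*
$$\mathbb E\big[G_m^\dagger O_mG_m\,\big|\,x_m=x\big]\le\frac KL\,I\otimes\Big(\kappa_x^B+(M-1)\sum_{x'}p_{x'}\kappa_{x'}^B\Big).$$
*The term $\kappa_x^B$ can be omitted if $K=1$ and $L=d_x$.*

*Proof.* Every diagonal block of $Y_x\pi Y_x^\dagger$ equals $I/(Nk)$. Therefore
$$\sum_gW_gY_x\pi Y_x^\dagger W_g^\dagger=\frac KL\,I.\tag{B5}$$
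For $m'\ne m$, averaging over $U_{m'}$ replaces $\kappa_{x'}$ by $\pi\otimes\kappa_{x'}^B$. Equation (B5) then gives the second term.

For $m'=m$, write $d=d_x$ and $A_g=Y_x^\dagger W_gY_x$, so that $A_0=I$. Each $W_g$ is block diagonal in $y$, and the diagonal blocks of $Y_xY_x^\dagger$ are all the same multiple of $I$. Hence $\mathrm{Tr}A_g=0$ for $g\ne0$. By (B5),
$$\sum_{g\ne0}\mathrm{Tr}A_g^\dagger A_g=d(D-1),\qquad D=dK/L\le d^2 .$$
If $D=1$, all these $A_g$ vanish. This is the case $K=1$, $L=d$.

Otherwise $d\ge2$. For traceless $A$, the Haar twirl is
$$\mathbb E\big[UAU^\dagger\,\kappa\,UA^\dagger U^\dagger\big]=\frac{\mathrm{Tr}A^\dagger A}{d^2-1}\Big(I\otimes\kappa^B-\frac\kappa d\Big).$$
Summing over $g\ne0$ gives at most $\frac{d(D-1)}{d^2-1}I\otimes\kappa_x^B$. Since $D\le d^2$, the coefficient is at most $D/d=K/L$. ∎

### 3. Proof of Theorem 1

We use the following inequality of Cheng [6]. For $A,O\ge0$,
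$$\mathrm{Tr}\big[A(A+O)^{-1/2}O(A+O)^{-1/2}\big]\le\mathrm{Tr}[A\wedge O].$$
Take the pretty good measurement for the states $W_g\theta_mW_g^\dagger$. It is covariant under the $W_g$, so it suffices to consider $g=0$. With $\kappa_x=\rho_x$, we obtain
$$P_{\rm err}\le\frac1M\sum_m\mathrm{Tr}[\theta_m\wedge O_m].$$
Bound the $m$-th term using the test $G_mT_{x_m}G_m^\dagger$. Taking expectations and applying Lemma 2 and (B4) gives (1). ∎

### 4. Proof of Theorem 3

*The decoding error.* For $S\ge0$, let $\mathsf L_S(O)=\int_0^\infty(S+u)^{-1}O(S+u)^{-1}du$. Put $\gamma=1/(1+s)\in[1/2,1)$. The tilting inequality of Cheng and Liu [7] states that, for $A,O\ge0$,
$$\mathrm{Tr}\big[A\,\mathsf L_{A^\gamma+O}(O)\big]\le c_0\,\mathrm{Tr}[A^\gamma O^s].$$

Take $\kappa_x=\rho_x^\gamma$. Use the measurement with elements $\mathsf L_S(W_g\theta_m^\gamma W_g^\dagger)$, where $S$ is the sum of all the operators $W_g\theta_m^\gamma W_g^\dagger$. By covariance and the operator Jensen inequality,
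$$P_{\rm err}\le\frac{c_0}M\sum_m\mathrm{Tr}[\theta_m^\gamma O_m^s]\le\frac{c_0}M\sum_m\mathrm{Tr}\big[\rho_{x_m}^\gamma(G_m^\dagger O_mG_m)^s\big].$$
The function $u\mapsto u^s$ is operator concave and operator monotone. Lemma 2 and (B4) therefore give $\mathbb Ee\le\mathcal B_s$. This proves the flat case.

*Inequality (2).* It suffices to show that, for $A,B\ge0$,
$$\mathrm{Tr}A(A+B)^s\le\mathrm{Tr}A^{1+s}+\mathrm{Tr}AB^s .$$
The case $s=1$ is an equality. For $s<1$, the function $u^s$ is a positive mixture of the functions $f(u)=u/(u+\lambda)$ with $\lambda>0$.

Let $H=A^{1/2}(B+\lambda)^{-1}A^{1/2}$. Then $H\le A/\lambda$ and $A^{1/2}(A+B+\lambda)^{-1}A^{1/2}=H(I+H)^{-1}$. Consequently,
$$\mathrm{Tr}A[f(A+B)-f(B)]=\lambda\,\mathrm{Tr}\frac{H^2}{I+H}\le\lambda\,\mathrm{Tr}\frac{(A/\lambda)^2}{I+A/\lambda}=\mathrm{Tr}Af(A),$$
because $u^2/(1+u)$ is increasing. Integrating over $\lambda$ proves the claim.

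*Non-flat ensembles.* Enlarge $R$ so that $d_x\ge k$. This changes neither $\mathcal B_s$ nor $\mathcal F_t$. Purify $\varphi_x$ with a sufficiently large system held by the sender.

The vector $\psi=\sqrt{d_x/k}\,V^\dagger|\varphi_x\rangle$ has marginal $\mu=(d_x/k)V^\dagger\varphi_x^RV$ on $\mathbb C^k$. Replace all $k$ of its Schmidt coefficients by $k^{-1/2}$. The resulting vector $\psi'$ can be prepared by the sender from $\Phi_K\otimes\Phi_L$, and $\|\psi-\psi'\|=\|\sqrt\mu-\sqrt\pi\|_2$. Keeping the same decoder and using the triangle inequality gives
$$\sqrt{\varepsilon^*}\le\sqrt{\mathbb Ee}+\big(\mathbb E\|\sqrt\mu-\sqrt\pi\|_2^2\big)^{1/2}.$$

Fix $x$ and split $\varphi_x^R=\phi_1+\phi_2$, where $\phi_1$ contains the eigenvalues at most $1/k$. Split $\mu=\mu_1+\mu_2$ accordingly, and put $w=\mathrm{Tr}\phi_2$. Since $\mathrm{Tr}\sqrt\mu\ge\mathrm{Tr}\sqrt{\mu_1}$,
$$\|\sqrt\mu-\sqrt\pi\|_2^2\le\mathrm{Tr}\mu_2+\|\sqrt{\mu_1}-\sqrt\pi\|_2^2\le\mathrm{Tr}\mu_2+k\|\mu_1-\pi\|_2^2 .$$
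The standard second-moment estimate for a random projection [18] is $\mathbb E\,\mathrm{Tr}\mu_1^2\le\mathrm{Tr}\phi_1^2+(\mathrm{Tr}\phi_1)^2/k$. The expectation of the right side above is thus at most
$$w+w^2+k\,\mathrm{Tr}\phi_1^2\le2\sum_i\lambda_i\min\{1,k\lambda_i\}\le2k^t\,\mathrm{Tr}(\varphi_x^R)^{1+t},$$
where $\lambda_i$ are the eigenvalues of $\varphi_x^R$. Averaging over $x$ gives $\mathcal F_t$. ∎

## Appendix C: Proof of the Converse Part

*Part (i).* Take $x=m$ uniform, $R=R_qF_B$, $\rho_m=\omega_m$ and $T_m=\Lambda_m$. This ensemble is flat, and $\alpha(T)$ is the infidelity. Equation (B2) gives $\beta_1\le L/K$ and $\beta_2=L/(KM)$.

*Part (ii).* Choose optimal decoders measurably, and let $m$ be uniformly random. Write $V=V_m$ and $\Lambda=\Lambda_m$, and decompose
$$\Lambda=I_k\otimes t+\Lambda',\qquad t=\frac1k\mathrm{Tr}_{R_qF_B}\Lambda .$$
Then $\Lambda'$ has zero partial trace over $\mathbb C^k$. Let $\mathbb E_x$ denote expectation given $x_m=x$, and put $\bar t_x=\mathbb E_xt$. By (B2),
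$$0\le t\le K^{-2}I,\qquad\sum_xp_x\bar t_x=\frac I{MK^2}.\tag{C1}$$

Fix $x$, write $d=d_x$, and define
$$S_x=\frac dk\,\mathbb E_x[V\Lambda V^\dagger],\qquad S_x'=\frac dk\,\mathbb E_x[V\Lambda'V^\dagger].$$
Since $\frac dk\mathbb E_x[VV^\dagger]=I$, we have $0\le S_x\le I$ and $0\le S_x-S_x'\le K^{-2}I$. By (B3), $\sum_xp_x\mathrm{Tr}[\rho_xS_x]=1-\bar\varepsilon(\rho)$.

The main step is to show that, for every state $\tau$ on $B$,
$$\mathrm{Tr}[(S_x')^2(I\otimes\tau)]\le k\,\mathrm{Tr}[\bar t_x\tau].\tag{C2}$$
Put $H=S_x'(I\otimes\sqrt\tau)$, so that $\mathrm{Tr}_RH=0$. If $d=1$, then $H=0$ and (C2) is trivial.

Otherwise, let $\mathcal P_V$ be the Hilbert–Schmidt projection onto the operators $VOV^\dagger$ for which $O$ has zero partial trace over $\mathbb C^k$. It acts trivially on $B$, and it has rank $k^2-1$ on the traceless operators of $R$. These operators form an irreducible representation of the unitary group. Schur's lemma therefore gives
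$$\mathbb E_x\|\mathcal P_VH\|_2^2=\frac{k^2-1}{d^2-1}\|H\|_2^2\le\frac{k^2}{d^2}\|H\|_2^2 .$$
By the Cauchy–Schwarz inequality, which allows $\Lambda'$ to depend on $V$,
$$\|H\|_2^2=\frac dk\,\mathbb E_x\big\langle\mathcal P_VH,\ V\Lambda'\sqrt\tau V^\dagger\big\rangle\le\|H\|_2\big(\mathbb E_x\|\Lambda'\sqrt\tau\|_2^2\big)^{1/2}.$$
Finally, $\Lambda'\sqrt\tau$ is an orthogonal projection of $\Lambda\sqrt\tau$, and $\Lambda^2\le\Lambda$. Hence $\|\Lambda'\sqrt\tau\|_2^2\le k\,\mathrm{Tr}[t\tau]$, and (C2) follows.

Now let $T_x$ be the positive part of $S_x'-\eta I$. It is a test because $S_x'\le I$. From $S_x\le T_x+(\eta+K^{-2})I$ we obtain
$$\alpha(T)\le\bar\varepsilon(\rho)+\eta+K^{-2}.$$
The scalar inequality $u-\eta\le u^2/(4\eta)$ gives $T_x\le(S_x')^2/(4\eta)$. Combining this with (C1) and (C2), we find, for arbitrary states $\tau_x$ and $\tau$,
$$\sum_xp_x\mathrm{Tr}[T_x(I\otimes\tau_x)]\le\frac L{4\eta K},\qquad\sum_xp_x\mathrm{Tr}[T_x(I\otimes\tau)]\le\frac L{4\eta KM}.\qquad∎$$

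## Appendix D: Proof of Theorem 4

We use the distributions of Nussbaum and Szkoła [19], a spectral truncation similar to that of Li [20], and pinching [21]. Restrict each $R$ to the support of $\varphi_x^R$. Write $\mathbf x=x^n$ and $\bar\rho=(\rho^B)^{\otimes n}$.

Let $\tau_{\mathbf x}$ be the pinching of $\rho_{\mathbf x}^B$ by the spectral projections of $\bar\rho$. Let $\nu=\mathrm{poly}(n)$ bound the number of distinct eigenvalues of $\bar\rho$ and of each $\varphi_{\mathbf x}^R$. Then $\rho_{\mathbf x}^B\le\nu\tau_{\mathbf x}$.

### 1. A joint central limit theorem

The operators $\varphi_{\mathbf x}^R$, $\tau_{\mathbf x}$ and $\bar\rho$ commute. Let $\{|j\rangle\}$ be a joint eigenbasis, with respective eigenvalues $\mu_j$, $u_j$ and $v_j$. Let $\rho_{\mathbf x}=\sum_i\lambda_i|i\rangle\langle i|$. Give $(\mathbf x,i,j)$ the probability $p_{\mathbf x}\lambda_i|\langle j|i\rangle|^2$, and define
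$$\ell_0=-\log\mu_j,\qquad\ell_1=\log(\lambda_i/u_j),\qquad\ell_2=\log(\lambda_i/v_j).$$

**Lemma 3.** *The vector with entries $(\ell_a-nI_a)/\sqrt n$, for $a=0,1,2$, converges in distribution to $(\xi_0,\xi_1,\xi_2)$.*

*Proof.* Extend imaginary powers by the identity on kernels. The characteristic function is
$$\mathbb E\,2^{\mathrm i\,t\cdot\ell}=\sum_{\mathbf x}p_{\mathbf x}\mathrm{Tr}\big[\rho_{\mathbf x}^{1+\mathrm i(t_1+t_2)}(\varphi_{\mathbf x}^R)^{-\mathrm it_0}\bar\rho^{-\mathrm it_2}\tau_{\mathbf x}^{-\mathrm it_1}\big].$$
Write $\beta=\rho_{\mathbf x}^B=\sum_ab_a|a\rangle\langle a|$. By Cauchy–Schwarz, replacing $\tau_{\mathbf x}$ by $\beta$ changes the trace by at most $\|(\tau_{\mathbf x}^{-\mathrm it_1}-\beta^{-\mathrm it_1})\sqrt\beta\|_2$.

Let $\mathbb E'$ refer to the distribution $b_a|\langle a'|a\rangle|^2$, where $|a'\rangle$ runs over an eigenbasis of $\tau_{\mathbf x}$ with eigenvalues $u$. The square of the last norm is
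$$\mathbb E'|(b/u)^{\mathrm it_1}-1|^2\le2|t_1|\,\mathbb E'|\ln(b/u)|\le2|t_1|\ln(1+\nu).$$
The last step uses Jensen's inequality, $\mathbb E'[u/b]\le1$, and $\mathbb E'[b/u]=\mathrm{Tr}[\beta^2\tau_{\mathbf x}^{-1}]\le\nu$. The replacement is therefore negligible when $t=O(n^{-1/2})$.

After the replacement, the characteristic function is the $n$-th power of its single-letter version. Expand that version to second order. The ordering of the four exponentials contributes only expectations of commutators, and all of these vanish:

- $\log\rho_x$ commutes with $\rho_x$;
- $\log\varphi_x^R$ commutes with operators on $B$;
- $\mathrm{Tr}\big(\rho_x^B[\log\rho^B,\log\rho_x^B]\big)=0$.

Thus $\Sigma$ is real and symmetric, and the expansion agrees with that of a distribution with mean $(I_0,I_1,I_2)$ and covariance $\Sigma$. Lévy's continuity theorem completes the proof. ∎

### 2. Achievability

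Put $\eta=2^{-n^{1/4}}$ and $\sigma_{\mathbf x}=\frac KLI\otimes(\nu\tau_{\mathbf x}+M\bar\rho)$, with eigenvalues $\sigma_j$. Let $\Pi_a$ be the spectral projections of $\varphi_{\mathbf x}^R$, with ranks $n_a$ on $R$ and eigenvalues $\mu_a$.

Call $(i,j)$ *good* if $\sigma_j\le\eta\lambda_i$ and $|j\rangle$ lies in a block with $n_a\ge k$. The blocks with $n_a<k$ and $\mu_a\le\eta/k$ have total probability at most $\nu\eta$. Outside these blocks, a pair is good whenever
$$\ell_0\ge Q+E+\log\tfrac1\eta,\qquad\ell_1\ge Q-E+\log\tfrac{2\nu}\eta,\qquad\ell_2\ge C+Q-E+\log\tfrac2\eta .$$
Lemma 3 gives $\liminf_n\Pr[\text{good}]\ge P_*:=\Pr[\xi_0>r_0,\xi_1>r_1,\xi_2>r_2]$. We may assume $P_*>0$.

For each $\mathbf x$, put $\Xi=\sum_{\text{good}}|j\rangle\langle j|i\rangle\langle i|$. Then
$$\|(I-\Xi)\sqrt{\rho_{\mathbf x}}\|_2^2=\Pr[\text{not good}\mid\mathbf x],\qquad\|\sqrt{\sigma_{\mathbf x}}\,\Xi\|_2^2\le\eta .$$
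Let $\hat\rho=\sum_a\Pi_a\Xi\rho_{\mathbf x}\Xi^\dagger\Pi_a$ and $T_{\mathbf x}=\{\hat\rho>\sigma_{\mathbf x}\}$. This test commutes with every $\Pi_a$ and vanishes on blocks with $n_a<k$. Moreover,
$$\mathrm{Tr}[\hat\rho\wedge\sigma_{\mathbf x}]\le\sum_a\|\sqrt{\sigma_{\mathbf x}}\,\Pi_a\Xi\sqrt{\rho_{\mathbf x}}\|_1\le\sum_a\|\sqrt{\sigma_{\mathbf x}}\,\Pi_a\Xi\|_2\le\sqrt{\nu\eta}=:f .$$
Hence $\mathrm{Tr}[\sigma_{\mathbf x}T_{\mathbf x}]\le f$ and $\|(I-T_{\mathbf x})\Xi\sqrt{\rho_{\mathbf x}}\|_2^2\le f$. The triangle inequality gives
$$\alpha(T)\le\Pr[\text{not good}]+2\sqrt f+f .$$

Now form a flat ensemble with labels $(\mathbf x,a)$, restricted to $n_a\ge k$. Its states are $\Pi_a\varphi_{\mathbf x}\Pi_a/(\mu_an_a)$. Its probabilities are $p_{\mathbf x}\mu_an_a/w$, where the normalization satisfies $1\ge w\ge1-\alpha(T)$.

Use the blocks of $T$ as tests. Their acceptance probability is $(1-\alpha(T))/w\ge1-\alpha(T)$. The output marginal of label $(\mathbf x,a)$, multiplied by $\mu_an_a$, is at most $\rho_{\mathbf x}^B\le\nu\tau_{\mathbf x}$. The average output is at most $\bar\rho/w$. Theorem 1 therefore yields
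$$\varepsilon^*\le\alpha(T)+f/w^2 .$$
Since $f\to0$ and $w$ stays bounded away from zero, $\limsup\varepsilon^*\le1-P_*$. Lemma 1 with $J=n$ gives the same bound for $\delta^*$, proving (a).

In case (b) there is only one block, of rank $d^n\ge k$. The condition on $\ell_0$ is unnecessary, and the new ensemble is the original one. This proves the upper bound in (b).

### 3. Converse for the random code

Let $\sigma_{\mathbf x}'=\eta\frac KLI\otimes(\tau_{\mathbf x}+M\bar\rho)$, with eigenvalues $\sigma_j'$. Theorem 2(ii) with parameter $\sqrt\eta$ gives
$$\sum_{\mathbf x}p_{\mathbf x}\mathrm{Tr}[\rho_{\mathbf x}\wedge\sigma_{\mathbf x}']\le\bar\varepsilon(\rho^{\otimes n})+K^{-2}+\tfrac32\sqrt\eta .$$
For any projector $T$,
$$\lambda_i|\langle j|(I-T)|i\rangle|^2+\sigma_j'|\langle j|T|i\rangle|^2\ge\frac{\lambda_i\sigma_j'}{\lambda_i+\sigma_j'}|\langle j|i\rangle|^2 .$$
Summing over $i$, $j$ and $\mathbf x$ shows that the left side of the previous bound is at least
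$$\frac1{1+\eta}\Pr\big[\ell_1\le Q-E+2\log\eta\ \text{ or }\ \ell_2\le C+Q-E+2\log\eta\big].$$
By Lemma 3 and positivity of the variances, this tends to $1-\Pr[\xi_1>r_1,\xi_2>r_2]$. Since $K\to\infty$, part (b) follows. ∎

## Appendix E: Proof of Theorem 5

*Converse.* For any code, let $F_{\mathbf a\mathbf b}$ be its fidelity under the fixed error pattern $(\mathbf a,\mathbf b)$. We claim that
$$\sum_{\mathbf a}F_{\mathbf a\mathbf b}\le\frac{2^nL}K\quad\text{for every }\mathbf b,\qquad\sum_{\mathbf a,\mathbf b}F_{\mathbf a\mathbf b}\le\frac{8^n}{MK^2}.\tag{E1}$$

Averaging over $\mathbf a$ completely dephases $B$. The resulting state has the form $\sum_y\omega_y^{R_qF_B}\otimes|y\rangle\langle y|$, where $\omega_y\le(\mathrm{Tr}\,\omega_y)I$. By (B2), its overlap with $\Lambda_m$ is at most $L/K$. This gives the first inequality.

For the second, enlarge the sum to all $4^n$ Pauli errors and all $2^n$ shifts. The average state is then $\pi^{R_qF_B}\otimes\pi^B$, whose fidelity is $1/(MK^2)$ by (B2).

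By (E1), the patterns with $P(\mathbf a|\mathbf b)\le K/(n2^nL)$ contribute at most $1/n$ to the fidelity. So do the patterns with $P(\mathbf a,\mathbf b)\le MK^2/(n8^n)$. Hence
$$1-\varepsilon^*\le\Pr\big[n+\log P(\mathbf a|\mathbf b)>Q-E-\log n,\ \ 3n+\log P(\mathbf a,\mathbf b)>C+2Q-\log n\big]+\frac2n .$$
The classical central limit theorem gives the required lower bound on $\varepsilon^*$, and hence on $\delta^*$.

*Achievability.* Let $x$ be a uniform bit written into the classical part of the cell, and let $R$ be maximally entangled with the qubit. This ensemble is flat with $d=2$. On the support of $\rho_x$,
$$\iota_1=1+\log P(a|b),\qquad\iota_2=2+\log P(a,b).$$

Put $j=\lceil(Q+E-n)/2\rceil$ and $(C',Q',E')=(C+2j,\,Q-j,\,E-j)$. Then
$$Q'+E'\in\{n-1,n\},\qquad Q'-E'=Q-E,\qquad C'+Q'-E'=C+2Q-n+O(1).$$
The variance assumption implies $H(a|b)>0$, so $Q'$ and $E'$ both grow linearly in $n$. Theorem 4(b) gives $(C',Q',E')$ codes whose infidelity is asymptotically at most $1-\Pr[\xi_1>r_1,\xi_2>r_2]$.

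Use the $2j$ extra bits and the $j$ remaining ebits to teleport $j$ qubits. The Bell outcome is uniform and independent of the other inputs, and teleportation is exact whenever that outcome is decoded correctly. The fidelity therefore does not decrease, and we obtain $(C,Q,E)$ codes with the same bound. Lemma 1 with $J=n$ extends it to $\delta^*$. ∎
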